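\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\title{Bi-exactness is not a quasi-isometry invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\lc}{\mathsf c}
\newcommand{\ld}{\mathsf d}
\newcommand{\lt}{\mathsf t}

\begin{document}

\begin{abstract}
We construct two finitely generated groups which are bi-Lipschitz equivalent, and of which exactly one is bi-exact. Thus Ozawa's class $\mathcal S$ is not closed under quasi-isometry, and amenability of the action of a group on its Higson corona is not a coarse property. Both groups are extensions of a free group by a metabelian group. The proof uses random labelled graphs and the Littlewood--Offord inequality.
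\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group acts amenably on its Gromov boundary, and right translations become invisible near that boundary. Ozawa isolated the combination of these two features, now called \emph{bi-exactness} or membership in the class $\mathcal S$, and showed that it makes the group von Neumann algebra solid (\cite{Oz1}, \cite[Chapter 15]{BO}). The class is much larger than that of hyperbolic groups. It contains wreath products of amenable groups by bi-exact ones (\cite{Oz2}, \cite{BO}), the group $\Z^2\rtimes SL(2,\Z)$ (\cite{Oz3}), and many small cancellation and wreath-like product groups (\cite{Oy}, \cite{CY}).

Is bi-exactness a quasi-isometry invariant? There are reasons to expect so. It is implied by amenability and by hyperbolicity, it implies exactness, and all three are invariants. A group is bi-exact precisely when it acts amenably on its Higson corona (see \cite{En}), a space which depends only on the coarse geometry. Sako proved in \cite{Sa} that bi-exactness is invariant under measure equivalence, so that two groups acting properly and cocompactly on one proper metric space cannot differ in this respect. Carette \cite{Ca} has shown that two other measure equivalence invariants, the Haagerup property and weak amenability, are not preserved by quasi-isometries. For bi-exactness the question has, to our knowledge, remained open. We shall answer it in the negative (Theorem \ref{main}).

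Our groups are of the form
$$\Gamma(H)=\Bigl(\bigoplus_{G/H}\Z/2\Bigr)\rtimes G .$$
The closest earlier work is that of Wang \cite{Wa}, who showed that such a group is bi-exact if and only if $G$ is bi-exact and acts amenably on the Stone--\v Cech remainder of $G/H$. He obtained examples which are not bi-exact by placing labelled graphs of large girth, joined along a ray, inside a Schreier graph. We obstruct bi-exactness in the same way. The new problem is to find a quasi-isometry which removes the obstruction.

We proceed as follows. Let $F$ be a free group and $G=\Z^r\wr F$. A bounded labelling of the Cayley tree of $F$ by lamp values gives a bi-Lipschitz shear of $G$, much as a bounded cocycle gives a quasi-isometry of a central extension (\cite{Ge}). We take a sequence of finite random graphs, and let $G$ act on pairs consisting of a vertex and a list of \emph{registers}, each of which holds a vector. Crossing an edge changes one register by a linear map, and the lamps act by translations. If all registers are zero they remain so, and the finite graphs appear in the Schreier graph of the corresponding stabilizer $H_0$. A suitable shear replaces each zero by a vector of odd coordinate sum, and carries the cosets of $H_0$ to those of another stabilizer $H_1$. An odd vector is never zero, and it assigns a direction to each edge which uses it. By the Littlewood--Offord inequality, almost all of these directions point towards the observer. A reversible random walk, on the other hand, must agree with them about half of the time. This prevents the walk from spreading out in $F$, and bi-exactness of $\Gamma(H_1)$ follows.

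Section 2 contains what we need about bi-exactness and wreath products. Section 3 relates almost invariant maps to random walks. In Section 4 we construct the groups and state the theorem. In Section 5 we prove it, apart from one estimate of spectral radii, which occupies Section 6. We make no claim about finitely presented groups.

\section{Preliminaries on bi-exactness}

We write $\|\cdot\|$ for $\ell^1$-norms, and $\Prob(X)$ for the probability measures on a countable set $X$. A countable group $\Gamma$ is \emph{bi-exact} if it is exact and there is a map $\mu:\Gamma\to\Prob(\Gamma)$ such that
$$\lim_{x\to\infty}\|\mu(sxt)-s\mu(x)\|=0\qquad\text{for all } s,t\in\Gamma$$
(\cite[Definition 15.1.2]{BO}). If $\Gamma$ is finitely generated it is enough to check left and right multiplication by generators. We shall often use that, for nonzero $f,f'\ge0$,
\begin{equation}\label{norm}
\bigl\|\,f/\|f\|-f'/\|f'\|\,\bigr\|\le 2\|f-f'\|/\|f\| .
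\end{equation}

\begin{note}
Throughout, $F$ is the free group on a finite set $S$ and $\T$ is its Cayley tree. A directed edge $e$ of a graph runs from $e_-$ to $e_+$, and $\bar e$ is its reverse. The edges $(g,gs)$ of $\T$ with $s\in S$ are called \emph{positive}. A path is \emph{reduced} if it does not backtrack. If a group is given as a semidirect product with quotient $F$, then $\bar s$ denotes the image in $F$ of an element $s$.
\end{note}

\begin{lemma}\label{eta}
For every $\epsilon>0$ there are measures $\eta_g\in\Prob(F)$, $g\in F$, all supported in one finite set, such that $\|\eta_{sg}-s\eta_g\|\le\epsilon$ for $s\in S^{\pm1}$.
\end{lemma}

\begin{proof}
Fix an end $\alpha$ of $\T$, and let $\eta_g$ be uniform on the first $\lceil 2/\epsilon\rceil$ vertices of the ray from $1$ to $g\alpha$.
\end{proof}

The next lemma is a standard fact, in the form which suits us.

\begin{lemma}\label{crit}
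Let $\Gamma=\Lambda\rtimes F$ be finitely generated, with $\Lambda$ amenable. Then $\Gamma$ is bi-exact if and only if there is a map $\mu:\Gamma\to\Prob(F)$ such that $\|\mu(sxt)-\bar s\mu(x)\|\to0$ as $x\to\infty$, for all $s,t\in\Gamma$.
\end{lemma}

\begin{proof}
For necessity, push measures forward to $F$. Conversely, $\Gamma$ is exact, being an extension of exact groups. Generate it by $S^{\pm1}$ and a finite symmetric set $\Omega\subset\Lambda$. Given $\epsilon$, take $\eta$ from Lemma \ref{eta}. Choose $\nu\in\Prob(\Lambda)$ which is $\epsilon$-invariant under the finitely many elements $h^{-1}ah$, where $a\in\Omega$ and $h$ is in the support of some $\eta_g$. The measures $\nu_g=\sum_h\eta_g(h)\,h\nu$ on $\Gamma$ satisfy $\|s\nu_g-\nu_{\bar sg}\|\le\epsilon$ for every generator $s$. So if $\mu^\epsilon(x)=\sum_g\mu(x)(g)\,\nu_g$, then for $x$ outside a finite set and all generators $s$,
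$$\|\mu^\epsilon(sx)-s\mu^\epsilon(x)\|\le2\epsilon,\qquad \|\mu^\epsilon(xs)-\mu^\epsilon(x)\|\le2\epsilon .$$
For $i\ge1$ let $\chi_i:\Gamma\to[0,1]$ be a $2^{-i}$-Lipschitz function of word length which is eventually $1$, and which vanishes on a ball of radius at least $i$ containing the exceptional set for $\epsilon=2^{-i}$. For $Z=\sum_i\chi_i\,\mu^{2^{-i}}$, the norms $\|Z(sx)-sZ(x)\|$ and $\|Z(xs)-Z(x)\|$ are bounded, while $\|Z(x)\|\to\infty$. Now apply \eqref{norm}.
\end{proof}

Let $A$ be a free abelian group with a finite basis. Let $M$ be the group of finitely supported functions from the positive edges of $\T$ to $A$, and put
$$G=M\rtimes F\cong A^{S}\wr F .$$
For $a\in A$ and $s\in S$, write $a_s\in M$ for the function with value $a$ on $(1,s)$ and zero elsewhere. We generate $G$ by the \emph{letters} $S^{\pm1}$ and the \emph{lamps} $a_s^{\pm1}$, where $a$ runs through the basis.

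For a subgroup $H\le G$, the elements of $\Gamma(H)$ are pairs $(I,g)$, with $I\subset G/H$ finite and $g\in G$. The product is $(I,g)(I',g')=(I\mathbin{\triangle}gI',gg')$. This group is generated by $G$ and $\iota=(\{H\},1)$, and it is the semidirect product of a metabelian group with $F$.

The following is a variant of Ozawa's argument for wreath products (\cite{Oz2}; compare \cite[Theorem 1.2]{Wa}).

\begin{prop}\label{wreath}
Suppose given non-negative functions $\zeta_x\in\ell^1(F)$, $x\in G/H$, and a constant $C$, such that $\|\zeta_x\|\ge1$, $\|\zeta_x\|\to\infty$ as $x\to\infty$, and $\|\zeta_{sx}-\bar s\zeta_x\|\le C$ for all $x$ and all generators $s$ of $G$. Then $\Gamma(H)$ is bi-exact.
\end{prop}

\begin{proof}
For $g=(m,\bar g)\in G$, let $Z_0(g)$ be the sum of $\sum_e\|m(e)\|\,\delta_{e_-}$ and the indicator function of the subtree spanned by $1$, $\bar g$ and the support of $m$. Then $\|Z_0\|$ is a proper function on $G$, and $\|Z_0(sg)-\bar sZ_0(g)\|$ and $\|Z_0(gs)-Z_0(g)\|$ are bounded for generators $s$. Put
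$$Z(I,g)=Z_0(g)+\sum_{x\in I}\min\bigl(\|\zeta_x\|,\|\zeta_{g^{-1}x}\|\bigr)\,\frac{\zeta_x}{\|\zeta_x\|}.$$
Multiplying $(I,g)$ by $\iota$ on either side adds or removes one term, of norm at most $\|\zeta_H\|$. Multiplying on the right by a generator of $G$ changes each term by at most $C$. Multiplying on the left by a generator $s$ of $G$ replaces each term by one within $3C$ of its $\bar s$-translate, by \eqref{norm}. Hence for $\gamma=(I,g)$ and any generator $s$ of $\Gamma(H)$, both $\|Z(s\gamma)-\bar sZ(\gamma)\|$ and $\|Z(\gamma s)-Z(\gamma)\|$ are $O(1+|I|)$.

Let $n_R$ be the number of $x$ with $\|\zeta_x\|\le R$. For given $g$, the minimum above exceeds $R$ for all but $2n_R$ values of $x$. It follows that $\|Z\|$ is proper and that $\|Z(\gamma)\|\ge R(|I|-2n_R)$. As $R$ is arbitrary, $(1+|I|)/\|Z(\gamma)\|\to0$ as $\gamma\to\infty$. We conclude by \eqref{norm} and Lemma \ref{crit}.
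\end{proof}

The last fact of this section is of a familiar kind (see \cite{Di}, \cite{Du}).

\begin{lemma}\label{pairs}
Let $H_0,H_1\le G$, and let $\varphi:G\to G$ be a bi-Lipschitz bijection with $\varphi(gH_0)=\varphi(g)H_1$ for all $g$. Then $\Gamma(H_0)$ and $\Gamma(H_1)$ are bi-Lipschitz equivalent.
\end{lemma}

\begin{proof}
The map $\varphi$ induces a bijection $\varphi_*:G/H_0\to G/H_1$. The bijection $(I,g)\mapsto(\varphi_*I,\varphi(g))$ commutes with right multiplication by $\iota$. It and its inverse send the remaining edges of the Cayley graphs to pairs at bounded distance.
\end{proof}

\section{Almost invariant maps and random walks}

In this section $K$ is a subgroup of $F$, and $\X$ is a countable, locally finite simple graph on which $K$ acts. We assume given a $K$-equivariant \emph{position} map $z$ from the vertices of $\X$ to $F$, which sends adjacent vertices to equal or adjacent ones. Since $K$ is torsion-free, it acts freely on the vertices and on the edges of $\X$.

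\begin{defn}
A \emph{weighting} of $\X$ is a nonzero $K$-invariant function $\omega\ge0$ on its edges, supported on finitely many orbits. The degree of a vertex is the sum of the weights of its edges, and the volume of a set of vertices is the sum of their degrees. The associated walk lives on the vertices of positive degree. It stays put with probability $1/2$, and otherwise crosses an edge chosen in proportion to its weight. The \emph{spectral radius} of $\omega$ is the norm of the Markov operator $\mathsf P$ on $\ell^2(\deg)$.
\end{defn}

We use Cheeger's inequality in the following form (see \cite[Chapter 6]{LP}): if every finite set $B$ of vertices satisfies $\omega(\partial B)\ge\epsilon\vol(B)$, then the spectral radius is at most $1-\epsilon^2/4$. The proof of the next lemma is a removal and minimax argument, of the type used for property A in \cite{El}.

\begin{lemma}\label{minimax}
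Suppose every weighting of $\X$ has spectral radius greater than $1-\epsilon^2/4$. Then there is a $K$-equivariant map $\mu$ from the vertices of $\X$ to $\Prob(F)$ with $\|\mu(\xi)-\mu(\xi')\|\le10\epsilon$ whenever $\xi,\xi'$ are adjacent.
\end{lemma}

\begin{proof}
For an equivariant map $\mu$ and an edge $e=\{\xi,\xi'\}$ put $D_e(\mu)=\|\mu(\xi)-\mu(\xi')\|$. Sums over edges, and volumes of invariant sets, are taken modulo $K$. We first show that for every weighting $\omega$ some $\mu$ satisfies
\begin{equation}\label{avg}
\sum_e\omega(e)D_e(\mu)\le8\epsilon\sum_e\omega(e).
\end{equation}
Choose a finite set $B$ with $\omega(\partial B)<\epsilon\vol(B)$. Put $B_\xi=\{\kappa\in K:\kappa^{-1}\xi\in B\}$, and where this is nonempty let $\mu(\xi)$ be the uniform measure on it. For $\tau>0$ let $X_\tau=\{\xi:|B_\xi|>\tau\}$, and let $c(\tau)$ be the sum of $\omega(e)D_e(\mu)$ over the edges inside $X_\tau$, plus twice the weight of the edges leaving $X_\tau$. We have
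$$\min(|B_\xi|,|B_{\xi'}|)\,D_e(\mu)\le2|B_\xi\mathbin{\triangle}B_{\xi'}|,\qquad \bigl||B_\xi|-|B_{\xi'}|\bigr|\le|B_\xi\mathbin{\triangle}B_{\xi'}| .$$
Therefore $\int c(\tau)\,d\tau\le4\omega(\partial B)<4\epsilon\int\vol(X_\tau)\,d\tau$. So for some $\tau$, the number $c(\tau)$ is less than $8\epsilon$ times the weight of the edges meeting $X_\tau$. Keep $\mu$ on $X_\tau$, give these edges weight zero, and define $\mu$ elsewhere by induction on the number of orbits in the support of $\omega$. This proves \eqref{avg}.

The functions $D_e$ are convex. By \eqref{avg} and the separation theorem, for any finite set of edges there is a $\mu$ with $D_e(\mu)\le9\epsilon$ on that set. Take $\eta$ from Lemma \ref{eta}, and replace $\mu(\xi)$ by
$$\sum_g\mu(\xi)(g)\;z(\xi)\,\eta_{z(\xi)^{-1}g}.$$
This preserves equivariance, increases each $D_e$ by at most $\epsilon$, and puts the support within a fixed distance of $z(\xi)$. The lemma now follows by compactness.
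\end{proof}

Given a weighting, pick $\xi_0$ from a set of orbit representatives with probability proportional to the degree, and run two independent walks from it. We obtain a process $(\xi_t)_{t\in\Z}$ which is stationary and reversible modulo $K$. We call it the \emph{stationary walk}, and put $z_t=z(\xi_t)$.

\begin{lemma}\label{walk}
Suppose the spectral radius is at most $\rho<1$.

{\rm (a)} For $l\ge0$ we have $\EE\,\max_{g}\PP(z_l=g\mid\xi_0)\le\rho^l$. Consequently $\PP(z_{t\pm l}=z_t)\le\rho^l$, and almost surely $d(z_0,z_t)\to\infty$ as $|t|\to\infty$.

{\rm (b)} Let $\vartheta$ be a $K$-invariant function of pairs of equal or adjacent vertices, antisymmetric and bounded by $1$. Put $h_t=\sum_{0\le i<t}\vartheta(\xi_i,\xi_{i+1})$. Then $\EE\max_{0\le t\le T}h_t^2\le CT$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
(a) Normalize the volume of $K\backslash\X$ to be $1$, and fix a transversal for $K\backslash F$. Let $B'$ be the set of vertices whose position is in the transversal. From each orbit choose one vertex for which a most likely position at time $l$ is in the transversal, and let $B$ be the set of these. Both sets have volume $1$, and the expectation is at most $\langle1_B,\mathsf P^l1_{B'}\rangle\le\rho^l$. The consequences follow from stationarity, reversibility and the Borel--Cantelli lemma.

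(b) We use the decomposition of Lyons and Zheng \cite{LZ}. Write $\vartheta_i=\vartheta(\xi_i,\xi_{i+1})$, and let $\psi(\xi)$ be the mean of $\vartheta$ over one step from $\xi$. Then
$$2h_t=\sum_{i<t}\bigl(\vartheta_i-\psi(\xi_i)\bigr)+\sum_{i<t}\bigl(\vartheta_i+\psi(\xi_{i+1})\bigr)+\psi(\xi_0)-\psi(\xi_t).$$
The terms of the first sum are martingale differences. Those of the second are martingale differences for the walk reversed from time $T$. All are bounded by $2$, and Doob's $L^2$ inequality applies.
\end{proof}

\section{The Main Theorem}

We begin with the vectors which the registers will hold. Let $D$ be a large integer, to be fixed in Proposition \ref{graphs}. Let $V=\Z^D$, with basis $\be_1,\dots,\be_D$, and put $P=\{\pm\be_1,\dots,\pm\be_D\}$. Let $W$ be the group of signed permutation matrices. A vector is \emph{even} or \emph{odd} according to the parity of its coordinate sum, and $V_{\rm ev}$ is the subgroup of even vectors. Define $\pi:V\to\Z^2$ by
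$$\pi(y)=(y_1+\dots+y_{D-1},\;y_D).$$
Its kernel $V_0$ has the basis $\be_l-\be_1$, $1<l<D$. Let $J$ be the linear involution of $V$ which fixes $V_0$ and exchanges $\be_1$ and $\be_D$. It exchanges the two coordinates of $\pi$, preserves parity, and satisfies $\|Jy\|\le3\|y\|$.

Let $q$ be even, so that parity makes sense in $V/qV$. Write $|\cdot|_q$ for the distance to $0$ in $\Z/q$. For odd $y\in V/qV$ put
$$\theta(y)=\operatorname{sign}\bigl(|y_1+\dots+y_{D-1}|_q-|y_D|_q\bigr).$$
The two absolute values have different parities, so $\theta(y)=\pm1$. Clearly
\begin{equation}\label{theta}
\theta(Jy)=-\theta(y),\qquad\theta(y+v)=\theta(y)\quad(v\in V_0).
\end{equation}
Call $x\in V/qV$ \emph{small} if it has a lift to $V$ of norm less than $q/2$.

\begin{lemma}\label{LO}
If $x$ is odd and small, then $\theta(wx)=-1$ for at most $2|W|/\sqrt D$ elements $w\in W$.
\end{lemma}

\begin{proof}
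We may compute with the small lift. List its coordinates in order of decreasing absolute value, and let $y=wx$ with $w$ uniformly random. Then $y_D$ is, up to sign, the $l$-th coordinate in the list, where $l$ is uniform in $\{1,\dots,D\}$. If $y_D=0$ then $\theta(y)=1$. Otherwise $y_1+\dots+y_{D-1}$ is a sum with independent random signs, in which at least $l-1$ terms have absolute value at least $|y_D|$. By Erd\H os's form of the Littlewood--Offord inequality \cite{Er}, such a sum lies in a given open interval of length $2|y_D|$ with probability at most
$$2^{-(l-1)}\binom{l-1}{\lfloor (l-1)/2\rfloor}\le l^{-1/2}.$$
Averaging over $l$ gives the bound.
\end{proof}

We next construct the finite graphs. Put $\Delta=400$ and $\lambda=1/(1000\log\Delta)$. To a large integer $n$ we attach
$$k=\lfloor\lambda\log n\rfloor,\qquad N=\lceil n^{1/4}\rceil,\qquad\delta=20/\log n ,$$
so that $\Delta^{10k}\le n^{1/100}$ and $6k\delta\le1/2$. Each edge of our graphs will have a positive orientation, a \emph{letter} from a finite set $S_0$, and a \emph{colour} $\col(e)\in\{1,\dots,N\}$. Each of its two directions $e$ will have a \emph{frame} $w_e\in W$. A path reads a word in $S_0^{\pm1}$ in the usual way. Condition (G3) below is a small cancellation condition, as in \cite{Os}. We are free to discard edges, so first moment estimates will suffice.

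\begin{prop}\label{graphs}
There are $D$, $S_0$, integers $n_1<n_2<\cdots$ and finite graphs $E_j$, decorated as above, with the following properties. Here $n=n_j$, and $k=k_j$, $N=N_j$ and $\delta$ are attached to $n_j$.
\begin{itemize}
\item[(G1)] $E_j$ is connected, its degrees lie between $3$ and $\Delta$, and edges with a common endpoint have different letters.
\item[(G2)] The edges of a reduced path of length at most $10k$ have different colours. In particular the girth exceeds $10k$.
\item[(G3)] The word read along a reduced path of length $k_j$ in $E_j$ is not read along any other path in any $E_i$.
\item[(G4)] Any $l\le\sqrt n$ vertices span at most $(1+\delta)l$ edges.
\item[(G5)] Let $\gamma$ be a reduced path of length $k$ and $v$ a vertex. At most $10$ edges of $\gamma$ share their colour with an edge which is not on $\gamma$ and has an endpoint within distance $k$ of $v$.
\item[(G6)] Let $Z_1,\dots,Z_N\subset W$ each have at most $2|W|/\sqrt D$ elements. Call a reduced path of length $k$ \emph{bad} if at least $k/4$ of its directed edges $e$ satisfy $w_e\in Z_{\col(e)}$. Then a family of edge-disjoint bad paths has fewer than $n^{1/3}$ members.
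\end{itemize}
\end{prop}

\begin{proof}
Choose $S_0$ and $D$ with
$$|S_0|\ge(100\Delta^2e^{4/\lambda})^2,\qquad 4\Delta e^{2/\lambda}(2/\sqrt D)^{1/4}\le1 .$$
Note that $n\le e^{2k/\lambda}$ when $k\ge1$. Suppose the $E_i$ with $i<j$ have been built, with $k_i\ge i$, and let $n$ be very large. On $n$ vertices place $4n$ oriented edges with independent uniform endpoints. Choose all letters, colours and frames independently and uniformly.

Delete the edges which meet a vertex of degree greater than $\Delta$, or lie on a cycle of length at most $10k$, and call the result $E'$. An endpoint of a given edge has expected degree at most $9$, and the expected number of cycles of length $l$ is at most $8^l$. So a given edge is deleted with probability at most $18/\Delta+o(1)$. Next delete every edge of $E'$ which
\begin{itemize}
\item[(i)] shares an endpoint with another edge of the same letter, or
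\item[(ii)] lies on a reduced path of length at most $10k$ with another edge of the same colour, or
\item[(iii)] lies on a reduced path of length $k_i$, for some $i<j$, whose word is read in $E_i$.
\end{itemize}
For a given edge of $E'$ these have probabilities at most $2\Delta/|S_0|$, $2\Delta^{10k}/N$, and
$$\sum_{i<j}2k_i\Delta^{k_i}\cdot n_i\Delta^{k_i}\cdot|S_0|^{-k_i}\le\sum_{i\ge1}100^{-i}.$$
Altogether fewer than $n/2$ edges are deleted on average. So with probability at least $1/2$ there remain at least $3n$. In that case, repeated removal of vertices of degree at most $2$ leaves a nonempty graph, and we let $E_j$ be one of its components. Then (G1) and (G2) hold. We show that each other condition fails with probability $o(1)$.

By (iii), for (G3) we need only compare two paths in $E_j$. If two different paths in $E_j$ read the same word, then by (G1) their $l$-th edges are different for every $l$. Two reduced paths of length $k$ in $E'$ with this property read the same word with probability at most $|S_0|^{-k/2}$, because the resulting equations between letters involve at least $k$ edges and so have rank at least $k/2$. There are at most $(n\Delta^k)^2$ pairs, and $(n\Delta^k)^2|S_0|^{-k/2}\le100^{-k}$.

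For (G4), put $i=\lfloor\delta l\rfloor+1$. The probability that some $l\le\sqrt n$ vertices of the original graph span $l+i$ edges is at most
$$\binom nl\binom{4n}{l+i}\Bigl(\frac ln\Bigr)^{2(l+i)}\le(4e^2)^l\Bigl(\frac{4e}{\sqrt n}\Bigr)^{i}\le(4e^2)^l\,n^{-2i/5}\le n^{-1/5}(4e^{-2})^l .$$
The sum of these over $l$ is $o(1)$.

For (G5), there are at most $n^2\Delta^k$ pairs $(\gamma,v)$ in $E'$. Conditioning on the colours off $\gamma$, we see that each pair fails with probability at most $(k\Delta^{k+2}/N)^{11}\le n^{-11/5}$.

For (G6), fix $E'$, the colours and the sets $Z_i$. Each of the at most $n\Delta^k$ paths is bad with probability at most $2^k(2/\sqrt D)^{k/4}$, and the product of these two numbers is at most $1/2$. Edge-disjoint paths are bad independently. So the expected number of families of $\lceil n^{1/3}\rceil$ edge-disjoint bad paths is at most $2^{-n^{1/3}}$. There are at most $2^{|W|N}$ choices of the $Z_i$, and $N=o(n^{1/3})$.
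\end{proof}

From now on $S=S_0\sqcup\{\lc,\ld,\lt\}$. Choose positive integers $l(j,i)$, for $j\ge1$ and $0\le i\le N_j$, all different, with $l(j,0)>j$. Attach to one vertex of $E_j$ a path which reads
$$\lc^{\,l(j,0)}\ld\;\lc^{\,l(j,1)}\ld\;\cdots\;\lc^{\,l(j,N_j)}\ld$$
and ends at a new vertex $v_j$. Call the resulting graph $R_j$. For $i\ge1$, the $\ld$-edge following $\lc^{\,l(j,i)}$ is given the colour $i$ and called a \emph{reset edge}. The other new edges have no colour.

Add a vertex $v_0$, and a $\lt$-edge from $v_{j-1}$ to $v_j$ for each $j\geq 1$. By attaching trees, complete the result to the Schreier graph $Y$ of a subgroup $K\le F$. Let $p:\T\to Y$ be the covering map with $p(1)=v_0$. The components of the sets $p^{-1}(R_j)$ will be called \emph{sheets}. They are pairwise disjoint, and their edges inherit colours and frames.

\begin{defn}
Put $q_j=2n_j$. A \emph{configuration} consists of the following elements of $V/q_jV$, for each $j$ and each sheet $L$ over $R_j$: a \emph{register} $x_{L,i}$ for each $i\le N_j$, and a \emph{record} $r_e$ for each positive edge $e$ of $L$ over $E_j$. The configurations form an abelian group $U$. Let $o_0=0$, and let $o_1$ be the configuration with all registers $\be_1$ and all records $0$.
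\end{defn}

Put $A=V_0\oplus V\oplus V_{\rm ev}$, and let $G=M\rtimes F$ be as in Section 2. To each positive edge $e$ of $\T$ we attach an automorphism $\Phi_e$ of $U$ and a homomorphism $\beta_e:A\to U$.
\begin{itemize}
\item Suppose $e$ lies over some $E_j$, in the sheet $L$, and write $x=x_{L,\col(e)}$. Then $\Phi_e$ changes only $x$ and $r_e$, by
$$x\mapsto w_{\bar e}^{-1}Jw_ex,\qquad r_e\mapsto r_e+w_ex .$$
The configuration $\beta_e(a_1,a_2,a_3)$ has $x=w_e^{-1}a_1$ and $r_e=a_2$, and is zero elsewhere.
\item Suppose $e$ lies over a reset edge, in the sheet $L$. Then $\Phi_e$ is the identity, and $\beta_e(a_1,a_2,a_3)$ has $x_{L,\col(e)}=a_3$ and is zero elsewhere.
\item In all other cases $\Phi_e$ is the identity and $\beta_e=0$.
\end{itemize}
For $s\in S$, $a\in A$ and $e=(z,zs)$, put
$$(z,u)\cdot s=(zs,\Phi_eu),\qquad(z,u)\cdot a_s=(z,u+\beta_e(a)).$$
Since the $\Phi_e$ are additive, every $F$-conjugate of $a_s$ fixes $z$ and translates $u$ by an element depending only on $z$. These conjugates therefore commute, and we have defined a right action of $G$ on $F\times U$. The group $K$ acts on the left on $F$, and on $U$ by permuting coordinates. This action fixes $o_0$ and $o_1$ and commutes with that of $G$.

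\begin{defn}
For $i=0,1$, let $H_i\le G$ be the stabilizer of the orbit $K\cdot(1,o_i)$, and put $\Gamma_i=\Gamma(H_i)$.
\end{defn}

We can now state our result.

\begin{thm}\label{main}
The finitely generated, metabelian-by-free groups $\Gamma_0$ and $\Gamma_1$ are bi-Lipschitz equivalent. The group $\Gamma_1$ is bi-exact, and $\Gamma_0$ is not.
\end{thm}

Together with the characterization of bi-exactness recalled in the Introduction, and Sako's theorem, this gives:

\begin{cor}
The Higson coronas of $\Gamma_0$ and $\Gamma_1$ are homeomorphic, and exactly one of the two groups acts amenably on its corona. The groups are not measure equivalent.
\end{cor}

The two remaining sections prove Theorem \ref{main}.

\section{Some Reductions}

We first deal with $\Gamma_0$, by the large girth obstruction of \cite{Wa}.

\begin{prop}
The group $\Gamma_0$ is not bi-exact.
\end{prop}

\begin{proof}
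We have $H_0\cap F=K$. So for a vertex $v=p(z)$ of $Y$, the element $\gamma_v=(\{z^{-1}H_0\},1)$ depends only on $v$, and different vertices give different elements. If an edge with letter $s$ runs from $v$ to $v'$, then $\gamma_{v'}=s^{-1}\gamma_vs$. Suppose $\mu$ is as in Lemma \ref{crit}. Then $\|s\mu(\gamma_{v'})-\mu(\gamma_v)\|\le\epsilon_j$ along all edges of $E_j$, where $\epsilon_j\to0$.

Consider the graph whose vertices are the pairs $(v,g)$, with $v\in E_j$ and $g\in F$, and whose edges join $(v,g)$ to $(v',gs)$. It is a forest with all degrees at least $3$, so $|\partial B|\ge|B|$ for every finite set $B$. Apply this to the level sets of $f(v,g)=\mu(\gamma_v)(g^{-1})$. We find that the number of vertices of $E_j$ is at most $\epsilon_j$ times its number of edges. For large $j$ this contradicts (G1).
\end{proof}

We turn to the shear. A \emph{leaf} is an $F$-translate of a sheet, together with its map to the graph $R_j$ which it covers. Its edges inherit colours and frames through this map. Unlike sheets, leaves overlap. If two leaves have a common vertex, and both maps send it to the same vertex of the same $R_j$, then the leaves are equal.

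\begin{defn}
A \emph{marking} assigns a pair $(y,y')\in P\times P$ to each positive edge of $\T$ with letter in $S_0\cup\{\ld\}$. We require $\pi(y')=\pi(Jy)$ if the letter is in $S_0$, and $y'=\be_1$ if it is $\ld$.

A \emph{solution} on a leaf over $R_j$ is a family of $P$-valued functions $x_1,\dots,x_{N_j}$ on its vertices, such that for each positive edge $e$ of the leaf:
\begin{itemize}
\item if $e$ does not have colour $i$, then $x_i(e_-)=x_i(e_+)$;
\item if $e$ has colour $i$ and lies over $E_j$, its mark is $(w_ex_i(e_-),w_{\bar e}x_i(e_+))$;
\item if $e$ is a reset edge of colour $i$, its mark is $(x_i(e_-),x_i(e_+))$.
\end{itemize}
\end{defn}

Observe that a solution has all $x_i=\be_1$ at the vertices over $v_j$.

\begin{lemma}\label{mark}
There is a marking which admits a solution on every leaf.
\end{lemma}

\begin{proof}
Call a reduced path in $R_j$ a \emph{piece} if its word is also read along a different path in some $R_i$. Subpaths and reverses of pieces are pieces. We claim that a reduced path of length at least $2$, whose first and last edges have the same colour, is not a concatenation of two pieces.

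If both of these edges are in $E_j$, then so is the path, and by (G2) it is longer than $10k_j$. One of the two pieces would have length at least $k_j$, contrary to (G3). Otherwise the path runs between a reset edge and $E_j$, so it or its reverse contains a subpath reading $s\,\lc^{\,l(j,0)}\ld\,\lc^{\,l(j,1)}\ld$ with $s\in S_0^{\pm1}$. One of the two pieces would contain $s\,\lc^{\,l(j,0)}\ld$ or $\ld\,\lc^{\,l(j,1)}\ld$. But each of these words is read only once, since the $l(j,i)$ are all different. This proves the claim.

The markings which admit a solution on a given leaf form a closed subset of the compact space of markings. So it suffices to treat finitely many leaves. The \emph{root} of a leaf is its vertex nearest to $1$. Order the leaves by the distance of their roots from $1$, and mark their coloured edges one leaf at a time.

Let $L$ be the next leaf. If an earlier leaf meets $L$ in a vertex $z$, then both roots lie on the segment $[1,z]$, and so the earlier leaf contains the root of $L$. Thus each edge of $L$ which is already marked lies on a segment from the root of $L$ which projects to a piece. By the claim, for each $i$ at most one edge of $L$ of colour $i$ is already marked.

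If there is such an edge, its mark determines $x_i$ at its endpoints. If not, choose $x_i$ arbitrarily at one vertex over $E_j$. Now extend $x_i$ outwards through the tree $L$, choosing marks on the edges of colour $i$ as they are reached. This is possible at an edge over $E_j$, since every element of $P$ is both a first and a second member of an admissible pair. It is possible at a reset edge $e$, since we arrive there from $e_-$: beyond $e_+$ there is no vertex over $E_j$ and no edge of colour $i$. Different colours do not interact, so we obtain a solution on $L$.
\end{proof}

\begin{prop}
The groups $\Gamma_0$ and $\Gamma_1$ are bi-Lipschitz equivalent.
\end{prop}

\begin{proof}
Fix a marking as in Lemma \ref{mark}. For a positive edge $e$ with mark $(y,y')$, define $f(e)\in A$ by
$$f(e)=(Jy'-y,\,-Jy',\,0)\quad\text{or}\quad f(e)=(0,\,0,\,\be_1-y),$$
according as its letter is in $S_0$ or is $\ld$. On the other edges put $f(e)=0$. For $g\in F$ let $m_g\in M$ be supported on $[1,g]$, with value $f(e)$ or $-f(e)$ at $e$ according as the segment crosses $e$ forwards or backwards. Define $\varphi(m,g)=(m+m_g,g)$. For $h\in G$, $s\in S$ and $a\in A$ we have
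\begin{equation}\label{shear}
\varphi(ha_s)=\varphi(h)\,a_s,\qquad\varphi(hs)=\varphi(h)\,f(\bar h,\bar hs)_s\,s .
\end{equation}
Since $f$ is bounded, $\varphi$ is Lipschitz. So is its inverse, which is given in the same way by $-f$.

Choose a solution on each sheet. For $z\in F$, let $\sigma(z)\in U$ have all records zero, and let its register $x_{L,i}$ be the value of $x_i$ at the vertex of $L$ nearest to $z$. For every positive edge $e$,
\begin{equation}\label{sigma}
\sigma(e_+)=\Phi_e\bigl(\sigma(e_-)+\beta_e(f(e))\bigr).
\end{equation}
Indeed, suppose $e$ lies over $E_j$. Adding $\beta_e(f(e))$ changes $w_ex$ from $y$ to $Jy'$, and changes the record from $0$ to $-Jy'$. Then $\Phi_e$ makes the register $w_{\bar e}^{-1}y'$ and the record $0$. The other cases are immediate. If $z\in K$, then the nearest vertex of every sheet lies over some $v_j$, and so $\sigma(z)=o_1$.

From \eqref{shear} and \eqref{sigma}, by induction on the length of $h\in G$,
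$$(1,o_0)\cdot h=(z,u)\quad\Longrightarrow\quad(1,o_1)\cdot\varphi(h)=(z,u+\sigma(z)).$$
Hence $h\in H_0$ if and only if $\varphi(h)\in H_1$. For any $g\in G$, the map $h\mapsto\varphi(g)^{-1}\varphi(gh)$ is the shear belonging to the translate of our marking by $\bar g^{-1}$. That marking also admits a solution on every leaf, so the same argument applies to it. Thus $\varphi(gH_0)=\varphi(g)H_1$, and Lemma \ref{pairs} finishes the proof.
\end{proof}

It remains to show that $\Gamma_1$ is bi-exact. Let $\X$ be the graph with vertex set $K\cdot(1,o_1)\cdot G$, in which two different vertices are adjacent if a generator of $G$ carries one to the other. The position of $(z,u)$ is $z$. For every vertex $(z,u)$, the configuration $u$ differs from $o_1$ in finitely many coordinates, and \emph{all its registers are odd}. Let $\X_j$ be the full subgraph on the vertices with $p(z)\in E_j$. The following will be proved in Section 6.

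\begin{prop}\label{key}
Let $0<\rho<1$. For all sufficiently large $j$, every weighting of $\X_j$ has spectral radius greater than $\rho$.
\end{prop}

\begin{cor}
The group $\Gamma_1$ is bi-exact.
\end{cor}

\begin{proof}
We construct a $K$-equivariant map $\zeta$ from the vertices of $\X$ to the non-negative functions in $\ell^1(F)$, such that $\|\zeta\|\ge1$, $\|\zeta\|$ is proper on $K\backslash\X$, and $\zeta$ changes by a bounded amount along edges. This is enough. For if $(1,o_1)\cdot g=(z,u)$, we may put $\zeta_{g^{-1}H_1}=z^{-1}\zeta(z,u)$, and these functions satisfy the hypotheses of Proposition \ref{wreath}. We take $\zeta=\zeta^1+\zeta^2+\zeta^3$, as follows.

Let $\zeta^1(z,u)$ be the indicator function of the smallest subtree of $\T$ which contains $z$, contains every edge with a nonzero record, and meets every sheet having a register different from $\be_1$. A generator alters only the record of an edge at $z$ and a register of the sheet containing $z$. So $\zeta^1$ changes by at most $2$ along an edge.

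Let $O=p^{-1}\bigl(\{v_0\}\cup\bigcup_jE_j\bigr)$. If each $E_j$ is collapsed to a point, $Y$ becomes a tree rooted at $v_0$. Hence each $z\notin O$ has a parent in $\T$, namely the neighbour lying over the next vertex towards the root. Let $\zeta^2(z,u)$ be the indicator function of the first $d(z,O)$ terms of the sequence consisting of $z$, its parent, the parent of that, and so on. It changes by at most $3$ along an edge.

By Proposition \ref{key} and Lemma \ref{minimax}, there are equivariant maps $\mu_j:\X_j\to\Prob(F)$ which change by at most $\epsilon_j$ along edges, where $0<\epsilon_j\to0$. Put $c_j=\min(j,1/\epsilon_j)$. Since $l(j,0)>j$, the $c_j$-neighbourhoods of the $E_j$ in $Y$ are disjoint, and each consists of $E_j$ with trees attached. At the vertices of these trees outside $E_j$ the lamps act trivially, and on their edges $\Phi_e$ is the identity. If $z$ is within $c_j$ of $p^{-1}(E_j)$, let $z'$ be the nearest vertex of that set and put
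$$\zeta^3(z,u)=\bigl(c_j-d(z,z')\bigr)\,\mu_j(z',u).$$
Elsewhere put $\zeta^3=0$. Then $\zeta^3$ changes by at most $1$ along an edge.

Finally suppose $\|\zeta(z,u)\|\le C$. The bound on $\zeta^2$ puts $p(z)$ within $C$ of $v_0$ or of some $E_j$. Since $c_j\to\infty$, the bound on $\zeta^3$ leaves finitely many $j$. So there are finitely many possible $z$ modulo $K$. For each of them, the bound on $\zeta^1$ shows that $u$ agrees with $o_1$ outside a fixed finite set of coordinates, and each coordinate takes finitely many values. Thus $\|\zeta\|$ is proper.
\end{proof}

\section{Proof that the spectral radii tend to one}

We now prove Proposition \ref{key}. Fix $\rho$, and suppose $\X_j$ has a weighting of spectral radius at most $\rho$. We drop the index $j$, and put
$$T=\Bigl\lceil\frac{2\log n}{\log(1/\rho)}\Bigr\rceil,\qquad b=\lceil\sqrt k\,\rceil .$$
Thus $T=O(k)$ and $\delta T=O(1)$. Here and below, asymptotic notation refers to $j\to\infty$ with $\rho$ fixed, uniformly in the weighting. We shall show that $z_T$ lies, with probability at least $1/2$, in a set of at most $n$ points which can be named at time $0$. This will contradict Lemma \ref{walk}(a).

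Let $(\xi_t)$ be the stationary walk. Its positions $z_t$ stay in one component of $p^{-1}(E)$, and hence in one sheet. Write $x_i(t)$ for the registers of that sheet at time $t$. For a step across a directed edge $e$ of $\T$, put $\vartheta=\theta(w_ex)$, where $x$ is the register of colour $\col(e)$ before the step. For the other steps put $\vartheta=0$. In either direction, crossing $e$ replaces $x$ by $w_{\bar e}^{-1}Jw_ex$, so $\vartheta$ is antisymmetric by \eqref{theta}. Define $h_t$ as in Lemma \ref{walk}(b).

By Lemma \ref{walk}, the following all hold with probability $1-o(1)$.
\begin{itemize}
\item[(A)] $z_{t'}\ne z_t$ whenever $0\le t\le T$, $t'\in\Z$ and $|t'-t|\ge b$.
\item[(B)] $|h_t|\le k/10$ for $0\le t\le T$.
\item[(C)] $d(z_0,z_t)\to\infty$ as $|t|\to\infty$.
\end{itemize}

We next attach a set of vertices of $E$ to the initial state. If $x_i(0)$ is small, put $Z_i=\{w\in W:\theta(wx_i(0))=-1\}$. Otherwise put $Z_i=\emptyset$. By Lemma \ref{LO}, condition (G6) applies to these sets.

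\begin{lemma}\label{closure}
There is a set $\Sigma$ of at most $n^{2/5}$ vertices of $E$, depending only on $\xi_0$, which contains $p(z_0)$, meets every bad path, and contains every reduced path of length at most $6k$ whose endpoints it contains.
\end{lemma}

\begin{proof}
Start with $p(z_0)$ and the vertices of a maximal family of edge-disjoint bad paths. By (G6) there are $l_0=O(kn^{1/3})$ of these, and they meet every bad path. As long as the last condition fails, add the vertices of a reduced path of length between $2$ and $6k$ which has its endpoints in the set and its interior outside. Such a path is embedded, by (G2). So each addition brings at most $6k$ vertices, and increases the number of spanned edges minus the number of vertices by at least $1$. After $i\le4l_0+1$ additions there are at most $l_0+6ki\le n^{2/5}$ vertices, and (G4) gives
$$i-l_0\le\delta(l_0+6ki)\le l_0+i/2 .$$
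So the process stops after at most $4l_0$ additions.
\end{proof}

Regard $\Sigma$ as a full subgraph of $E$, and let $\tilde\Sigma$ be the component of $p^{-1}(\Sigma)$ containing $z_0$. The \emph{depth} of a vertex is its distance from $\tilde\Sigma$. For $z$ in our component of $p^{-1}(E)$,
\begin{equation}\label{depth}
\operatorname{depth}(z)\le3k\quad\Longrightarrow\quad d_E(p(z),\Sigma)=\operatorname{depth}(z).
\end{equation}
For otherwise, follow the projection of the geodesic from $\tilde\Sigma$ to $z$ by a shorter path back to $\Sigma$, and reduce. The first edge survives, so we get a reduced path of length at most $6k$ which has its endpoints in $\Sigma$ and leaves $\Sigma$.

\begin{lemma}\label{trap}
If $j$ is large and {\rm (A), (B), (C)} hold, then $z_t$ has depth less than $3k$ for all $0\le t\le T$.
\end{lemma}

\begin{proof}
Suppose not. Let $t_1\le T$ be the first positive time at which the depth is $3k$, and let $t_0<t_1$ be the last earlier time at which it is $0$. Let $\gamma$ be the middle third of the geodesic from $z_{t_0}$ to $z_{t_1}$. We shall show that $p(\gamma)$ is bad. By \eqref{depth} it misses $\Sigma$, so this will contradict Lemma \ref{closure}.

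During $[t_0,t_1]$ the walk stays within distance $3k$ of $z_{t_0}$. By (G2), the edges over $E$ which meet this ball have different colours. Let $e$ be a positive edge among them, of colour $i$. For $t\in[t_0,t_1]$ put
$$y(t)=w_ex_i(t)\quad\text{or}\quad y(t)=Jw_{\bar e}x_i(t),$$
according as $z_t$ is on the side of $e_-$ or of $e_+$. A crossing of $e$ leaves $y$ unchanged. It adds $y$ to $r_e$ if it is made forwards, and subtracts $y$ if it is made backwards. A lamp on $e$ changes $y$ by at most a basis vector of $V_0$, and $r_e$ by at most a basis vector of $V$, up to sign. No other step in this time interval affects $y$ or $r_e$.

By \eqref{theta}, $\theta(y(t))$ is therefore constant. So all crossings of $e$ in one direction have the same value of $\vartheta$, and all crossings in the other direction have the opposite value. Compare $h_t$ at two times in $[t_0,t_1]$ when the walk is at the two ends of $\gamma$. The edges off $\gamma$ cancel, and (B) gives
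$$\Bigl|\sum_{e\in\gamma}\theta\bigl(w_e\,x_{\col(e)}(t_0)\bigr)\Bigr|\le k/5 ,$$
where the edges are directed along $\gamma$. Hence at least $2k/5$ terms of this sum are $-1$.

Next we show that the registers occurring in the sum are small. Let $e$ be an edge of $\gamma$, now oriented positively. Each of its endpoints is visited at some time in $[t_0+k,t_1-k]$. By (A), all visits to them, at any time in $\Z$, fall in $[t_0,t_1]$. Outside that interval $r_e$ does not change. The walk lives on finitely many $K$-orbits, so its nonzero records are always within a bounded distance of its position. By (C), $r_e$ is thus zero at times $t_0$ and $t_1$. In between, the numbers of forward and backward crossings of $e$ differ by one. The description of $y$ and $r_e$ above now shows that $y(t_0)$ has a lift of norm at most $2T^2+T$. Hence $x_{\col(e)}(t_0)$ has a lift of norm at most $9T^2<n=q/2$.

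Finally we compare the times $t_0$ and $0$. Register $i$ can change during $[0,t_0]$ only if the walk visits an endpoint of an edge of colour $i$. An excursion from $\tilde\Sigma$ ends where it began, so by (A) all positions during $[0,t_0]$ have depth less than $b\le k$. By \eqref{depth}, the edges at these positions do not project into $p(\gamma)$. The positions are covered by $T/k+1$ balls of radius $k$. So by (G5) we have $x_{\col(e)}(t_0)=x_{\col(e)}(0)$ for all but $10(T/k+1)=O(1)$ edges $e$ of $\gamma$. It follows that at least $2k/5-O(1)\ge k/4$ directed edges of $\gamma$ satisfy $w_e\in Z_{\col(e)}$. That is, $p(\gamma)$ is bad.
\end{proof}

The tree $\tilde\Sigma$ may itself grow exponentially, so one more argument is needed. By (G4), any set of $l$ edges of $\Sigma$ has at least $l/(1+\delta)$ endpoints. By Hall's theorem in its fractional form, we can distribute a mass $1/(1+\delta)$ from each edge to its endpoints so that no vertex receives more than $1$. A fractional matching in a bipartite graph is a convex combination of matchings. We thus obtain a random injective assignment of some of the edges of $\Sigma$ to their endpoints, in which each edge is left unassigned with probability at most $\delta$. Choose such an assignment independently of the walk, given $\xi_0$.

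A step along an edge of $\Sigma$ or $\tilde\Sigma$ is called \emph{up} if the edge is assigned to its initial vertex, \emph{down} if it is assigned to its terminal vertex, and \emph{free} otherwise. At most one up step leaves each vertex. In a reduced path, a down step cannot be followed by an up step.

\begin{lemma}\label{count}
There is a set $Q\subset F$, depending only on $\xi_0$ and the assignment, such that $|Q|\le n$ and $\PP(z_T\in Q)\ge1/2$, provided $j$ is large.
\end{lemma}

\begin{proof}
Let $\alpha$ be the geodesic from $z_0$ to the vertex of $\tilde\Sigma$ nearest to $z_T$. It has length at most $T$, and the walk visits all its vertices. Conditioning on the walk and using Markov's inequality, we see that with probability at least $9/10$ it has at most $10\delta T=O(1)$ free steps.

For $z\in\tilde\Sigma$ let $z^\uparrow$ be the vertex reached by $b$ up steps, if there is one. If $\alpha$ contains $b$ consecutive up steps, then $z_{t+l}=z_t^\uparrow$ for some $0\le t\le T$ and $l\ge b$. The vertex $z_t^\uparrow$ is determined by $\xi_0$, $z_t$ and the assignment. By the Markov property and Lemma \ref{walk}(a), this event has probability at most $(T+1)\sum_{l\ge b}\rho^l=o(1)$.

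A maximal run of up steps either begins $\alpha$ or follows a free step. So with probability at least $9/10-o(1)$, all but $u$ steps of $\alpha$ are down, where $u=(10\delta T+1)(b+1)=O(\sqrt{\log n})$.

A down step is determined by its terminal vertex. A path in $\Sigma$ can therefore be recovered, working backwards, from its last vertex, its length, and the places and edges of its steps which are not down. So the number of paths from $z_0$ in $\tilde\Sigma$ of length at most $T$, with at most $u$ such steps, is at most
$$|\Sigma|\,(T+1)\,(1+T\Delta)^{u}\le n^{2/5+o(1)} .$$
Let $Q$ be the set of vertices over $E$ which are joined to the endpoint of one of these paths by a path over $E$ of length at most $3k$. Then $|Q|\le n^{2/5+o(1)}\Delta^{3k+1}\le n$. By Lemma \ref{trap}, $z_T\in Q$ with probability at least $9/10-o(1)$.
\end{proof}

On the other hand, Lemma \ref{walk}(a) and the choice of $T$ give
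$$\PP(z_T\in Q)\le n\rho^T\le1/n .$$
For large $j$ this contradicts Lemma \ref{count}. Proposition \ref{key} is proved, and with it Theorem \ref{main}.

\end{document}
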